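# A short proof of the weak coloring bound for minor-closed classes, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodor, La, Micek and Rambaud proved that if $X$ has rooted 2-treedepth at most $t$, then $X$-minor-free graphs have $r$-th weak coloring number $O(r^{t-1}\log r)$. We give a short proof of the stronger bound $O(r^{t-1})$. In particular, $K_{s,m}$-minor-free graphs have $r$-th weak coloring number $O(r^s)$, as conjectured by van den Heuvel and Wood. The same induction proves the companion bound $O((\operatorname{tw}(G)+1)\,r^{t-2}\log r)$.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. Given a linear order on $V(G)$, a vertex $v$ is *weakly $r$-reachable* from $u$ if $v$ is the smallest vertex of some $u$–$v$ path of length at most $r$. The *weak coloring number* $\operatorname{wcol}_r(G)$ is the minimum, over all orders, of the largest number of vertices weakly $r$-reachable from one vertex.

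The *rooted 2-treedepth* $\operatorname{rtd}_2$, introduced in [8], is $0$ for the null graph and $1$ for $K_1$. For any other graph $X$ it is the minimum of
$$\max\{\operatorname{rtd}_2(A),\ \operatorname{rtd}_2(B-V(A))+|V(A)\cap V(B)|\}$$
over all pairs of subgraphs with $A\cup B=X$, $|V(A)\cap V(B)|\le1$, $V(A)\neq\emptyset$ and $V(B)\setminus V(A)\ne\emptyset$.

**Theorem 1.** *For every $t\ge1$ and every graph $X$ with $\operatorname{rtd}_2(X)\le t$ there is a constant $c$ such that every $X$-minor-free graph $G$ satisfies*
$$\operatorname{wcol}_r(G)\le c\,r^{t-1}\qquad\text{for all } r\ge1.$$

**Theorem 2.** *For every $t\ge2$ and every graph $X$ with $\operatorname{rtd}_2(X)\le t$ there is a constant $c$ such that every $X$-minor-free graph $G$ satisfies*
$$\operatorname{wcol}_r(G)\le c\,(\operatorname{tw}(G)+1)\,r^{t-2}\log r\qquad\text{for all } r\ge2.$$

The definition gives $\operatorname{rtd}_2(X)\le\operatorname{td}(X)$, so both theorems also hold with treedepth in place of rooted 2-treedepth.

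### Previous results

For $X$-minor-free graphs, van den Heuvel et al. [6] proved the bound $O(r^{|V(X)|-1})$. Van den Heuvel and Wood [7] proved $O(r^{\operatorname{vc}(X)+1})$, where $\operatorname{vc}$ is the vertex cover number, and conjectured $O(r^s)$ for $X=K_{s,m}$. Dujmović et al. [1] bounded the exponent by an exponential function of $\operatorname{td}(X)$.

The main theorem of Hodor, La, Micek and Rambaud [8, Theorem 5] is Theorem 1 with an extra factor $\log r$. Theorem 2 is [8, Theorem 6]. They also showed that a construction of Grohe et al. [5] gives the lower bound $\Omega(r^{\operatorname{rtd}_2(X)-2})$.

In 2026 the same authors reproved both theorems in a framework that covers other parameters too [9]. There the logarithm is removed under a stronger hypothesis, that the *simple* rooted 2-treedepth of $X$ is at most $t$. The general bound in [9] is still $O(r^{t-1}\log r)$, and the bound for $K_{s,m}$ is still $O(r^s\log r)$.

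### What is new

We keep the basic strategy of [8], which is to find cheap hitting sets for families with no rich model of $X$. We reduce it to three inequalities for a single quantity $b(X)$.

| Step | In [8] | Here |
|---|---|---|
| Excluding a star | A path decomposition with seven invariants, then a dyadic ordering that loses a factor $\log r$ | A direct argument with shortest paths and no loss (Lemma 9) |
| Gluing at cut vertices | Several families of universal graphs, with separate inductions for forests and for larger depth | One inequality that follows the definition of $\operatorname{rtd}_2$ (Lemma 4) |
| Bounded treewidth | A second full induction and a Ramsey-type lemma | The same induction, with a different star estimate (Lemma 10) |

The main new idea is in Lemma 9. We first hit only those connected sets in which a few shortest paths cannot hit the given family. There cannot be many disjoint such sets, because shortest paths joining them would form the center of a rich star. This shortens the proof and removes the logarithm. Since $\operatorname{td}(K_{s,m})\le s+1$, it also proves the conjecture of [7].

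The only result used without proof is Theorem 6, a standard form of the graph minor structure theorem. The proof in [8] also rests on the structure theorem, through [1, Lemma 21], a lemma we do not need. Our proof of Theorem 2 uses no outside result.

## 2. Cheap hitting sets

The notions in this section are adapted from [8]. Fix a graph $G$ and an integer $r\ge1$. We identify a vertex set with the subgraph it induces. Connected sets are nonempty, $H$ always denotes a connected subset of $V(G)$, and $\max\emptyset=0$.

**Cost.** Let $S\subseteq H$ be linearly ordered. A vertex $u\in H$ *sees* $v\in S$ if $H$ contains a $u$–$v$ path of length at most $r$ whose smallest vertex in $S$ is $v$. Let $w(H,S)$ be the minimum, over all orders of $S$, of the largest number of vertices seen by one vertex of $H$. Thus $w(H,H)=\operatorname{wcol}_r(H)$.

Suppose that $S_C\subseteq C$ is given for each component $C$ of $H-S$. Then
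$$w\Big(H,\ S\cup\bigcup_C S_C\Big)\le w(H,S)+\max_C w(C,S_C).\tag{1}$$
Indeed, put $S$ first. A path along which a vertex of $S_C$ is seen then avoids $S$, so it lies in $C$.

**Families.** A *family* is a collection $\mathcal F$ of connected subsets of $V(G)$ that is closed under taking connected supersets. A set $S$ *hits $\mathcal F$ in $H$* if it meets every member of $\mathcal F$ contained in $H$. Equivalently, no component of $H-S$ belongs to $\mathcal F$.

An *$\mathcal F$-model* of a graph $X$ in $H$ (a *rich model* in [8]) consists of disjoint *branch sets* $B_x\in\mathcal F$, $x\in V(X)$, contained in $H$, such that an edge joins $B_x$ to $B_y$ whenever $xy\in E(X)$.

**Tidy sets.** A set $S\subseteq H$ is *tidy in $H$* if, for every component $C$ of $H-S$, the graph $H-C$ has at most two components. Since $H$ is connected, for any $S\subseteq H$ we have:
$$\text{if $C$ is a component of $H-S$, then every component of $H-C$ meets $S$.}\tag{2}$$
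In particular, sets of size at most two are tidy.

**The quantity to be bounded.** Let $\tau(H,\mathcal F)$ be the least number such that every set $R$ of one or two vertices of $H$ is contained in a tidy set $S$ that hits $\mathcal F$ in $H$ and has $w(H,S)\le\tau(H,\mathcal F)$. This is finite, since $S=H$ is allowed. For a nonnull graph $X$, put
$$b(X)=\max\{\tau(H,\mathcal F): H\text{ contains no $\mathcal F$-model of }X\},$$
where both $H$ and $\mathcal F$ vary.

If $\mathcal F$ consists of all connected sets, then only $S=H$ hits $\mathcal F$ in $H$. Applying this to the components of $G$ gives
$$\operatorname{wcol}_r(G)\le b(X)\qquad\text{if $G$ is $X$-minor-free.}\tag{3}$$

The prescribed set $R$ lets us combine tidy sets.

**Lemma 3.** *Let $S$ be tidy in $H$, let $C$ be a component of $H-S$, and let $\mathcal F$ be a family. There is a nonempty $S_C\subseteq C$ hitting $\mathcal F$ in $C$ such that $w(C,S_C)\le\tau(C,\mathcal F)$ and $S\cup S_C$ is tidy in $H$.*

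*Proof.* Choose a set $R\subseteq C$ of one or two vertices containing a neighbor of each component of $H-C$. Take $S_C\supseteq R$ from the definition of $\tau(C,\mathcal F)$. If $D$ is a component of $C-S_C$, then $C-D$ has at most two components and contains $R$. Hence $H-D$ has at most two components. The other components of $H-S$ are unchanged. ∎

For any two families $\mathcal F$ and $\mathcal F'$, it follows that
$$\tau(H,\mathcal F)\le\tau(H,\mathcal F')+\max\{\tau(C,\mathcal F): C\subseteq H\text{ connected},\ C\notin\mathcal F'\}.\tag{4}$$
To see this, first hit $\mathcal F'$, then apply Lemma 3 to each remaining component, and use (1).

## 3. Two recursive inequalities

Write $\sqcup$ for disjoint union, $nY$ for $n$ disjoint copies of $Y$, and $K_1\oplus Y$ for $Y$ with a new vertex, the *apex*, adjacent to all of $Y$. To *attach* $Y$ to a graph $X_0$ is to add a disjoint copy of $Y$ and any set of edges, possibly empty, between this copy and one vertex of $X_0$. The graphs $X_0$ and $Y$ are always nonnull.

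**Lemma 4.** *If $X$ is obtained by attaching $Y$ to an $n$-vertex graph $X_0$, then*
$$b(X)\le b(X_0)+b(K_1\oplus nY).$$

*Proof.* Let $v$ be the vertex of attachment, and suppose $H$ has no $\mathcal F$-model of $X$. Let $\mathcal F'\subseteq\mathcal F$ be the family of connected sets that contain an $\mathcal F$-model of $K_1\oplus nY$. By (4), it suffices to show that $H$ has no $\mathcal F'$-model of $X_0$.

Suppose $(B_x)$ is one. Take an $\mathcal F$-model of $K_1\oplus nY$ in $B_v$. As $B_v$ is connected, we can enlarge the branch sets of this model until they partition $B_v$. For each neighbor $x$ of $v$ in $X_0$, mark one vertex of $B_v$ adjacent to $B_x$. At most $n-1$ vertices are marked, so the branch sets of some copy of $Y$ contain no mark.

Remove these branch sets from $B_v$. The remainder contains the apex branch set, which is adjacent to all the other branch sets. So the remainder is connected, belongs to $\mathcal F$, and is adjacent to each removed set. It also contains all the marks. Using the remainder for $v$ and the removed sets for $Y$ gives an $\mathcal F$-model of $X$, a contradiction. ∎

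The next lemma is the layering step of [8].

**Lemma 5.** $b(K_1\oplus Y)\le 2+2(r+1)\,b(Y\sqcup K_1)$.

*Proof.* Put $p=b(Y\sqcup K_1)$. Suppose $H$ has no $\mathcal F$-model of $K_1\oplus Y$, and let $R$ be given. Start with the tidy set $S=R$. While $H-S$ has a component $C\in\mathcal F$, *process* $C$ as follows.

Let $U_1,U_2$ be the components of $H-C$, using empty sets if there are fewer than two. Let $\mathcal F_j$ consist of the members of $\mathcal F$ that contain a neighbor of a vertex of $U_j$. Then $C$ has no $\mathcal F_j$-model of $Y\sqcup K_1$, since adding $U_j$ to the branch set of $K_1$ would give an $\mathcal F$-model of $K_1\oplus Y$.

A connected set that is not in $\mathcal F_1$ contains no member of $\mathcal F_1$. So (4), with $\mathcal F'=\mathcal F_1$, gives $\tau(C,\mathcal F_1\cup\mathcal F_2)\le2p$. Take $S_C$ from Lemma 3 for the family $\mathcal F_1\cup\mathcal F_2$. Append it to $S$, in an order witnessing $w(C,S_C)\le2p$.

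The process ends with a tidy set $S\supseteq R$ that hits $\mathcal F$. Fix $u\in H$. All neighbors of a processed set $C$ in $H-C$ precede $S_C$. Hence $u$ sees vertices of $S_C$ only if $u\in C$, and then it sees at most $2p$ of them.

Let $C_0\supset C_1\supset\dots\supset C_m$ be the processed sets containing $u$, if there are any. Each $C_{i+1}$ belongs to $\mathcal F$ and avoids $S_{C_i}$, so it has no neighbor in $H-C_i$. If $m\ge r$, every path in $H$ of length at most $r$ from $u$ therefore stays in $C_{m-r}$, and misses $S_{C_i}$ for all $i<m-r$. So $u$ sees vertices of at most $r+1$ of the sets $S_{C_i}$, together with at most two vertices of $R$. ∎

## 4. Tree decompositions

A *tree decomposition* of a graph assigns a vertex set, called a *bag*, to each node of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. An *adhesion set* is the intersection of the bags of two adjacent nodes. The *torso* at a node is the graph induced by its bag, with each adhesion set at that node made into a clique. A *layering* is a partition of the vertices into a sequence of layers such that every edge lies within a layer or joins consecutive layers.

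The following is the structure theorem of Robertson and Seymour [13], in the form obtained by Dujmović, Morin and Wood [3, Theorem 22 and Lemma 26].

**Theorem 6.** *For every $h$ there is $a\ge1$ such that every $K_h$-minor-free graph has a tree decomposition with the following property. Each torso $J$ has a set $A$ of at most $a$ vertices such that $J-A$ has a layering and a tree decomposition in which each bag contains at most $a$ vertices of each layer.*

Call $B\subseteq V(G)$ *$a$-sparse* if there is a set $A_B\subseteq V(G)$ of size at most $a$ such that every ball of radius $r$ in $G-A_B$ contains at most $a(2r+1)$ vertices of $B$. Subsets of $a$-sparse sets are $a$-sparse.

**Corollary 7.** *If $G$ is $K_h$-minor-free, then it has a tree decomposition with $a$-sparse bags, where $a$ depends only on $h$.*

*Proof.* We glue the decompositions of Theorem 6, as in [10]. For each torso $J$, add $A$ to every bag of the decomposition of $J-A$. An adhesion set is a clique in both of its torsos, so it lies in a bag of each of their decompositions. Joining these two nodes, for every edge of the original tree, gives a tree decomposition of $G$.

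Let $B$ be a bag arising from $J$, and put $A_B=A$. A path that leaves $V(J)$ and returns does so through a single adhesion set. Thus distances in $J-A$ are at most the corresponding distances in $G-A$. A ball of radius $r$ in $G-A$ therefore meets at most $2r+1$ layers of $J-A$, each containing at most $a$ vertices of $B$. ∎

The next lemma is standard. Part (a) is [12, (8.7)], and part (b) combines [4] with [1, Lemma 8]. We include a proof.

**Lemma 8.** *Given a tree decomposition of $G$, every connected $H$ has a tree decomposition whose bags are subsets of the given bags and which has the following properties.*

*(a) If a collection of connected subsets of $H$ has no $d+1$ disjoint members, then a union of at most $d$ bags meets all its members.*

*(b) Any $m$ bags are contained in a tidy union of at most $2m$ bags.*

*Proof.* Among the tree decompositions $(W_x)_{x\in V(T)}$ of $H$ whose bags are subsets of given bags, choose one minimizing $\sum_x|W_x|^2$.

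(a) Root $T$. The nodes whose bags meet a given member form a subtree. Choose a member whose subtree has the deepest top node $x$. Every member that intersects it meets $W_x$. Select $W_x$, discard all members meeting $W_x$, and repeat. The chosen members are disjoint, so there are at most $d$ rounds.

(b) Let $xy\in E(T)$, let $T_0$ be the component of $T-xy$ containing $x$, and let $V_0$ be the union of its bags. We claim that $V_0$ is connected or empty.

Otherwise, split $V_0$ into nonempty sets $V_1,V_2$ with no edge between them. Since $H$ is connected, each $V_i$ has a vertex with a neighbor in $H-V_0$, and this vertex lies in $W_x$. Replace $T_0$ by two copies, with bags restricted to $V_1$ and to $V_2$, and join both copies of $x$ to $y$. This is again a tree decomposition. Its sum of squares is smaller, because $W_x$ is properly split. This contradiction proves the claim.

Now take $m$ nodes, and add the nodes of degree at least three in the smallest subtree containing them. The resulting set $M$ has size at most $2m$, and at most two edges leave each component of $T-M$. Let $Z=\bigcup_{x\in M}W_x$, and let $C$ be a component of $H-Z$. The nodes whose bags meet $C$ lie in one component $T'$ of $T-M$. By the claim, the bags outside $T'$ form a union of at most two connected sets. This union avoids $C$ and contains $Z$. By (2), $H-C$ has at most two components. ∎

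## 5. Excluding a star

**Lemma 9.** *If $G$ has a tree decomposition with $a$-sparse bags, where $a\geq1$, then for every $d\ge1$,*
$$b(K_{1,d})\le 7a(d+2)(2r+1).$$

*Proof.* Suppose $H$ has no $\mathcal F$-model of $K_{1,d}$. Let $R$ be given, and fix $\rho\in R$. A *spider* is a union of $d+1$ shortest paths of $H$, each starting at $\rho$. Call a connected set $D\subseteq H$ *robust* if $D-Q$ contains a member of $\mathcal F$ for every spider $Q$.

*There are no $d+1$ disjoint robust sets.* Suppose $D_0,\dots,D_d$ are such sets, and choose a spider $Q$ meeting all of them. Each $D_i-Q$ has a component $F_i\in\mathcal F$. Since $D_i$ is connected and meets $Q$, the set $F_i$ has a neighbor in $Q$. Then $Q\cup F_0,F_1,\dots,F_d$ form an $\mathcal F$-model of $K_{1,d}$, a contradiction.

*The hitting set.* Apply Lemma 8(a) to the robust sets, add at most two bags covering $R$, and apply Lemma 8(b). We obtain a tidy set $Z\supseteq R$ that meets every robust set and is a union of at most $m=2d+4$ sets $B$, each $a$-sparse.

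No component $C$ of $H-Z$ is robust, so some spider $Q_C$ hits $\mathcal F$ in $C$. Let $A=H\cap\bigcup_B A_B$, so that $|A|\le am$. Let $P$ be a union of shortest paths in $H$, one from $\rho$ to each vertex of $A$. Then
$$S=Z\cup P\cup\bigcup_C(Q_C\cap C)$$
contains $R$ and hits $\mathcal F$ in $H$.

*Tidiness.* Every vertex of $S\setminus Z$ is joined to $Z$ within $S$: follow its path towards $\rho$ until it first meets $Z$. Let $D$ be a component of $H-S$, contained in the component $C$ of $H-Z$. By (2), each component of $H-D$ meets $S$. It therefore meets $Z$, and so contains a component of $H-C$. There are at most two of these.

*Cost.* Order $A$ first, then the rest of $Z\cup P$, then the rest of $S$. A ball of radius $r$ in $H$ contains at most $2r+1$ vertices of any shortest path, since any two of them are at distance at most $2r$. Hence a vertex $u$ sees:

- at most $am$ vertices of $A$;
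- at most $am(2r+1)$ vertices of $Z\setminus A$, since the relevant paths avoid every $A_B$;
- at most $am(2r+1)$ vertices of $P$;
- at most $(d+1)(2r+1)$ other vertices, since the relevant paths avoid $Z$ and so end in $Q_C$ for the one component $C$ containing $u$.

The total is at most $(3am+d+1)(2r+1)\le7a(d+2)(2r+1)$. ∎

## 6. Proof of Theorem 1

Let $\mathcal R_1$ be the class of nonnull edgeless graphs. For $t\ge2$, let $\mathcal R_t$ be the class of graphs obtained from $K_1$ by successively attaching graphs of $\mathcal R_{t-1}$. (Apart from the null graph, these are the classes used in [9].) Each $\mathcal R_t$ is closed under disjoint union: for $t\ge2$, attach an isolated vertex to the first graph and build the second graph from it.

Every nonnull $X$ with $\operatorname{rtd}_2(X)\le t$ lies in $\mathcal R_t$. We prove this by induction on $|V(X)|$. It holds for $K_1$. Otherwise take an optimal pair $(A,B)$ in the definition of $\operatorname{rtd}_2$.

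- If $A$ and $B$ are disjoint, then both lie in $\mathcal R_t$, and so does their union.
- If they share a vertex, then $t\geq2$, and $X$ is obtained by attaching $B-V(A)\in\mathcal R_{t-1}$ to $A\in\mathcal R_t$.

Now let $G$ be $X$-minor-free, so that $X$ is nonnull. If $t=1$, then $X$ is edgeless and $|V(G)|<|V(X)|$, which gives the theorem.

For $t\ge2$, put $\beta=r$. Corollary 7 with $h=|V(X)|$ and Lemma 9 give
$$b(K_{1,d})=O(\beta)\qquad\text{for every fixed }d.\tag{5}$$
Here and below, implicit constants are independent of $G$ and $r$. We deduce, by induction on $t\ge2$, that
$$b(X')=O(\beta r^{t-2})\qquad\text{for every fixed }X'\in\mathcal R_t.\tag{6}$$

First suppose $X'=K_1\oplus Y$ with $Y\in\mathcal R_{t-1}$. If $t=2$, then $X'$ is a star and (5) applies. If $t\ge3$, apply Lemma 5 and the induction hypothesis for $Y\sqcup K_1\in\mathcal R_{t-1}$.

A general $X'\in\mathcal R_t$ is built from $K_1$ by a fixed number of attachments. We have $b(K_1)\le2$, by taking $S=R$. By Lemma 4, attaching $Y\in\mathcal R_{t-1}$ increases $b$ by at most $b(K_1\oplus nY)$ for some fixed $n$. Since $nY\in\mathcal R_{t-1}$, this is $O(\beta r^{t-2})$ by the previous paragraph.

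This proves (6). Together with (3), it gives $\operatorname{wcol}_r(G)=O(r^{t-1})$. ∎

## 7. Proof of Theorem 2

The deduction of (6) from (5) used only that $\beta\ge1$. It therefore suffices to prove (5) with $\beta=(\operatorname{tw}(G)+1)\log r$. As in [8], we combine a layering in the style of [2] with the dyadic order of [11].

**Lemma 10.** *If $k=\operatorname{tw}(G)+1$, $d\ge1$ and $r\ge2$, then $b(K_{1,d})\le15dk\log r$.*

*Proof.* Suppose $H$ has no $\mathcal F$-model of $K_{1,d}$, and let $R$ be given. Use Lemma 8 to decompose $H$ with bags of size at most $k$.

*Layers.* Let $U_0=L_0$ consist of one vertex of $H$. Given a connected set $U_i$, consider the members of $\mathcal F$ that lie in $H-U_i$ and have a neighbor in $U_i$. No $d+1$ of them are disjoint, since adding $U_i$ to one would give an $\mathcal F$-model of $K_{1,d}$. So they are all met by a set $Z_i\subseteq H-U_i$ contained in at most $d$ bags.

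Let $D_i$ be the component of $H-Z_i$ containing $U_i$. Let $L_{i+1}\subseteq Z_i$ be the set of neighbors of $D_i$ in $H-D_i$, and put $U_{i+1}=D_i\cup L_{i+1}$. The sets $U_i$ are connected and grow strictly until they equal $H$. Put $L=\bigcup_iL_i$.

The *level* of $u\in H$ is the least $i$ with $u\in D_i$. Vertices of $L_i$ have level $i$, and every edge between different levels joins some level $i$ to $L_{i+1}$. So each component $C$ of $H-L$ lies in one level $i$ and has all its neighbors in $L_i\cup L_{i+1}$. It avoids $U_i\cup Z_i$, and it has a neighbor in $U_i$ because $D_i$ is connected. Hence $C\notin\mathcal F$, and $L$ hits $\mathcal F$.

*Order.* Let $s=\lceil\log r\rceil$. The *rank* of an index $j$ is the largest $q\le s$ such that $2^q$ divides $j$. Order the sets $L_j$ by decreasing rank.

Suppose a vertex $u$ of level $i$ sees a vertex of $L_j$. Then $|i-j|\le r$. The path meets every $L_h$ with $h$ strictly between $i$ and $j$, so no such $h$ has greater rank than $j$. Two indices of rank $s$ differ by at least $r$, and between two indices of equal rank less than $s$ there is one of greater rank. So on each side of $i$, at most one index $j$ of each rank occurs. Therefore
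$$w(H,L)\le(2s+3)dk.$$

*Tidying.* For each component $C$ of $H-L$, the set $R$ and the neighbors of $C$ are covered by at most $2d+2$ bags. By Lemma 8(b), they lie in a tidy set $Z_C$ of size at most $(4d+4)k$. Put $S=L\cup\bigcup_C(Z_C\cap C)$.

The set $S$ contains $R$ and hits $\mathcal F$. Every component of $H-S$ is a component of some $C-Z_C$, and hence of $H-Z_C$, so $S$ is tidy. By (1),
$$w(H,S)\le(2s+3)dk+(4d+4)k\le15dk\log r.$$
This proves the lemma, and with it Theorem 2. ∎

## References

1. V. Dujmović, R. Hickingbotham, J. Hodor, G. Joret, H. La, P. Micek, P. Morin, C. Rambaud, D. R. Wood. The grid-minor theorem revisited. *SODA 2024*; arXiv:2307.02816.
2. V. Dujmović, R. Hickingbotham, G. Joret, P. Micek, P. Morin, D. R. Wood. The excluded tree minor theorem revisited. *Combin. Probab. Comput.* 33(1), 85–90; arXiv:2303.14970.
3. V. Dujmović, P. Morin, D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127 (2017), 111–147.
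4. P. Fraigniaud, N. Nisse. Connected treewidth and connected graph searching. *LATIN 2006*, LNCS 3887, 479–490.
5. M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.* 32 (2018), 2467–2481.
6. J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66 (2017), 129–144.
7. J. van den Heuvel, D. R. Wood. Improper colourings inspired by Hadwiger's conjecture. *J. London Math. Soc.* 98 (2018), 129–148.
8. J. Hodor, H. La, P. Micek, C. Rambaud. Weak coloring numbers of minor-closed graph classes. *SODA 2025*; arXiv:2407.04588.
9. J. Hodor, H. La, P. Micek, C. Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097 (2026).
10. J. Hodor, H. La, P. Micek, C. Rambaud. Centered colorings in minor-closed graph classes. *SODA 2026*; arXiv:2411.02122.
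11. G. Joret, P. Micek. Improved bounds for weak coloring numbers. *Electron. J. Combin.* 29(1) (2022).
12. N. Robertson, P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41 (1986), 92–114.
13. N. Robertson, P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89 (2003), 43–76.
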